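\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mes}{mes}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}\large\bf APPROXIMATION OF SUBHARMONIC FUNCTIONS\\
ON ALL CIRCLES $|z|=r$\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The approximation of an arbitrary subharmonic function on $\C$ by $\log|f|$,
with $f$ entire, is reduced to a one-dimensional problem for the counting
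function of the Riesz measure. The remainder is exponentially integrable on
every circle $|z|=r\ge1$, with absolute constants. We deduce the exact order
of the best approximation for each individual function, the sharp constant
in a theorem of I.~Chyzhykov, and the endpoint case of a theorem of
Yu.~Lyubarskii and Eu.~Malinnikova.
\end{abstract}

\section{Introduction}
For the basic facts of potential theory we refer to \cite{HK}. Throughout,
$u\not\equiv-\infty$ is a subharmonic function, $\mu_u$ is its Riesz measure,
and $n(r)=\mu_u(\{|z|\le r\})$. Planar and linear Lebesgue measure are denoted
by $m$ and $\mes$. The letter $C$ denotes positive \emph{absolute} constants.
We put
\[
\|v\|_{q,r}=\Bigl(\frac1{2\pi}\int_0^{2\pi}|v(re^{i\theta})|^q\,d\theta\Bigr)^{1/q},
\qquad
M(R,f)=\frac1{\pi R^2}\int_{|z|<R}\bigl|u-\log|f|\bigr|\,dm .
\]

The general problem of approximating $u$ by $\log|f|$ goes back to
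V.~S.~Azarin \cite{Az}. For $u$ of finite order, R.~S.~Yulmukhametov
\cite{Yul} achieved the accuracy $O(\log|z|)$ outside a small exceptional
set. M.~Girnyk and A.~Gol'dberg \cite{GG} considered the norms
$\|u-\log|f|\|_{q,r}$. Their bound is $O(\log r)$ for finite order. For
infinite order it is $O(\log r+\log n(r))$, outside a set of radii of finite
measure. More precise results are known for area means.

\begin{known}[Lyubarskii and Malinnikova \cite{LM}]\label{t:A}
For every $u$ subharmonic in $\C$ and every $\alpha>1/2$ there is an entire
function $f$ with $M(R,f)<\alpha\log R$ for all large $R$.
\end{known}

This fails for $\alpha<1/2$, and the case $\alpha=1/2$ is recorded as open in
\cite{ChD}. Let $\Phi$ denote the class of measurable slowly varying
functions $\psi\colon[1,\infty)\to(1,\infty)$.

\begin{known}[Chyzhykov \cite{Ch}]\label{t:B}
Let $\psi\in\Phi$ be bounded away from $1$, and suppose that
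\begin{equation}\label{e:mass}
\mu_u(\{R<|z|\le R\psi(R)\})>1\quad\text{for all large }R.
\end{equation}
Then $M(R,f)=O(\log\psi(R))$ for some entire function $f$.
\end{known}

The case of constant $\psi$ is due to \cite{LM}. It is also shown in \cite{Ch}
that $O$ cannot be replaced by $o$, and that
$|u-\log|f||\le K_\ve\log\psi(|z|)$ outside a set of upper area density less
than $\ve$. Whether this set can be made smaller is asked in
\cite[Remark~3]{Ch}. For lower bounds on its size see \cite{Gi}.

These results leave two questions. What is the best accuracy for a
\emph{given} $u$? Can it be attained on every circle, without averaging in
$r$?

Call a function $\omega\colon[1,\infty)\to[0,\infty)$ \emph{admissible} for $u$
if $|\omega(r)-\omega(s)|\le|\log(r/s)|$ and for every $r\ge1$ there is an
integer $k\ge0$ such that
\begin{equation}\label{e:adm}
\int_r^s\frac{k-n(x)}x\,dx\le\omega(r)+\omega(s)\quad\text{for all }s\ge1 .
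\end{equation}
Condition \eqref{e:adm} is necessary for the inequality
$\|u-\log|f|\|_{1,r}\le\omega(r)$, $r\ge1$. To see this, take for $k$ the
number of zeros of $f$ in $|z|\le r$ and apply Jensen's formula. Our main
result says that, up to an additive constant, there is no other obstruction.

\begin{theorem}\label{t:1}
Let $u$ be subharmonic in $\C$ and let $\omega$ be admissible for $u$. There
is an entire function $f$ such that for all $r\ge1$, $q\ge1$ and $\lambda>0$
\begin{gather}
\bigl\|u-\log|f|\bigr\|_{q,r}\le\omega(r)+Cq,\label{e:main}\\
\mes\bigl\{\theta\in[0,2\pi]:
\bigl|u(re^{i\theta})-\log|f(re^{i\theta})|\bigr|>\omega(r)+\lambda\bigr\}
\le Ce^{-\lambda/C}.\label{e:tail}
\end{gather}
\end{theorem}

An explicit and nearly optimal choice of $\omega$ is
\[
\Lambda_u(r)=\max_{k\in\Z}\int_{\{1\le x\le r:\ k\le n(x)<k+1\}}
\dist(n(x),\Z)\,\frac{dx}x\ \le\ \frac12\log r .
\]

\begin{theorem}\label{t:2}
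For every $u$ subharmonic in $\C$ there is an entire function $f$ satisfying
\eqref{e:main} and \eqref{e:tail} with $\omega=\Lambda_u$. Conversely, for
every entire $f\not\equiv0$ and every $R\ge1$,
\begin{equation}\label{e:low}
\Lambda_u(R)\le4M+\log(M+2)+4,\quad\text{where }M=\max_{1\le r\le R}M(r,f).
\end{equation}
\end{theorem}

Thus, given a nondecreasing function $\chi\ge1$, an entire $f$ with
$M(R,f)=O(\chi(R))$ exists \emph{if and only if} $\Lambda_u=O(\chi)$. In that
case the same order of accuracy is attained on all circles $|z|=r\ge1$ and in
every $L^q$, $q<\infty$. Under the hypothesis of Theorem~\ref{t:B} we also
find the best constant.

\begin{theorem}\label{t:3}
Let $\psi\in\Phi$. If \eqref{e:mass} holds, even with $\ge$ in place of $>$,
then there is an entire function $f$ satisfying \eqref{e:main} and
\eqref{e:tail} with
\begin{equation}\label{e:18}
\omega(r)\le\bigl(\tfrac18+o(1)\bigr)\log\psi(r)+o(1),\quad r\to\infty .
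\end{equation}
If $\psi(r)\to\infty$, then there is a function $u$ satisfying \eqref{e:mass}
such that
\[
\limsup_{R\to\infty}\frac{M(R,f)}{\log\psi(R)}\ge\frac18
\quad\text{for every entire }f.
\]
\end{theorem}

\begin{remark}
Let $\psi\to\infty$ and $K>1/8$. By \eqref{e:tail} and \eqref{e:18}, the set
where $|u-\log|f||>K\log\psi(|z|)$ meets every large circle $|z|=r$ in angular
measure at most $C\psi(r)^{-(K-1/8)/C}$. In particular it has area density
zero, which answers the question in \cite[Remark~3]{Ch}.
\end{remark}

\begin{remark}
Neither slow variation nor the threshold $1$ is needed for the order of the
error. Let $\psi>1$ be any nondecreasing function, and let the mass in
\eqref{e:mass} be at least $\delta>0$. Then $n$ increases by at least $1$
across $\lceil1/\delta\rceil$ consecutive annuli, so that
$\Lambda_u(r)\le\frac12\lceil1/\delta\rceil\log\psi(r)+O(1)$.
\end{remark}

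\begin{remark}
The linear growth in $q$ in \eqref{e:main}, and hence the exponential form of
\eqref{e:tail}, cannot be improved: take $u=|z|^2$ and a circle through a
zero of $f$. We do not determine the best value of $C$.
\end{remark}

\begin{corollary}\label{c:1}
For every $u$ subharmonic in $\C$ and every $A>0$ there is an entire function
$f$ with $\|u-\log|f|\|_{1,r}\le\frac12\log r-A$ for all large $r$. In
particular, Theorem~\ref{t:A} holds with $\alpha=1/2$.
\end{corollary}

\begin{corollary}\label{c:2}
For every $u$ subharmonic in the unit disk there is a function $f$, analytic
in the disk, such that $\|u-\log|f|\|_{q,r}\le Cq$ for $1/2\le r<1$, $q\ge1$.
\end{corollary}

The earlier bounds for $\|u-\log|f|\|_{1,r}$ in the disk are
$O(\log^2\frac1{1-r})$ for $u$ of finite order (Girnyk) and $O(\frac1{1-r})$,
outside an exceptional set of radii, for general $u$ (Chyzhykov); see
\cite{ChD}, where it is asked whether the latter is best possible.

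The proofs in \cite{LM,Ch,ChD} use Yulmukhametov's partition of the Riesz
measure and add up the moduli of the errors made on the pieces. We keep from
these papers the splitting into annuli and the logarithmic coordinates, but
choose all zeros in an annulus at once, by a fixed point argument. That
argument reduces the problem to measures concentrated at the minimum points
of a test function. It is akin to the topological construction of
equal-weight quadratures by Bondarenko, Radchenko and Viazovska \cite{BRV}
and by Kane \cite{Ka}.

\section{Proof of Theorem \ref{t:1}}
Let $\Pi=[-2,2\pi-2]\times[0,2\pi]\subset\C$, and let $\Pi^*$ be the concentric
closed square with side $11$ times as long. In 2.1 and 2.2, $\dist$ and $\diam$
refer to the norm $|w|_\infty=\max(|\Re w|,|\Im w|)$, and
$Q(w,s)=\{z:|z-w|_\infty\le s\}$. ``Boundedly many'' means at most $C$.

\subsection{Partition of measures}
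We need a way of replacing a measure by unit masses that is continuous in the
measure. Bisect $\Pi$ by a vertical segment, both halves by horizontal
segments, and so on alternately, $2\kappa$ times. All the closed rectangles
obtained, including $\Pi$, are called \emph{cells}. The segment bisecting a
cell $B$ is its \emph{cut}. The left or lower half $B'$ is said to precede the
other half $B''$. This orders the cells of each generation, as in the
construction of Lebesgue's space-filling curve. The cells $B_1,B_2,\dots$ of
the last generation, in this order, are the \emph{leaves}. Choose a \emph{mark}
$z_i\in B_i$ in every leaf.

Let $\beta=(\beta_i)$ be nonnegative weights on the leaves, and let $\beta(B)$
be the total weight of the leaves of $B$. We say that $\beta$ \emph{charges}
$B$ if $\beta(B)>0$. For such $B$ define a point $c_B(\beta)\in B$ recursively.
For a leaf it is the mark. Otherwise consider the path with three legs that
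goes from $c_{B'}(\beta)$ perpendicularly to the cut of $B$, then along the
cut, and then perpendicularly to $c_{B''}(\beta)$. Each leg is traversed
affinely in time $1/3$, and $c_B(\beta)$ is the position at time
$\beta(B'')/\beta(B)$. The first leg involves only $c_{B'}$ and the last only
$c_{B''}$, so this makes sense also when one half is not charged.

Now let $\sum\beta_i=N\in\N$ and $S_i=\beta_1+\dots+\beta_i$. Split $\beta$
into $N$ consecutive parts of total weight one,
\[
\beta^j_i=\mes\bigl([S_{i-1},S_i]\cap[j-1,j]\bigr),\quad 1\le j\le N,
\]
and put
\[
c_j=c_\Pi(\beta^j),\qquad T_j=\{z_i:\beta_i^j>0\},\qquad d_j=\diam T_j .
\]

\begin{lemma}\label{l:1}
The points $c_j$ depend continuously on $\beta$. If every mark is moved within
its leaf by at most $\eta$, then every $c_j$ moves by at most $\eta$. Moreover,
\begin{itemize}
\item[1)] $c_j$ lies in the smallest closed rectangle with sides parallel to
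the axes that contains $T_j$;
\item[2)] for $w\in\C$, $s>0$ and $K\ge1$, there are at most $CK^2$ indices
$j$ such that $d_j\ge s$ and $T_j\cup\{c_j\}$ meets $Q(w,Ks)$.
\end{itemize}
\end{lemma}

\begin{proof}
Everything except 2) follows at once by induction from the leaves upward. In
2) we may assume $K=1$, by covering, and $s\le2\pi$. Take the first even
generation whose squares have side less than $s$, or the leaves if there is
no such generation. Call these squares \emph{tiles}. Their side is at least
$s/2$, so $Q(w,s)$ meets boundedly many tiles.

Let $d_j\ge s$. Then $\beta^j$ charges at least two tiles. Let $I_j$ consist
of all tiles from the first to the last one charged by $\beta^j$. Since the
parts $\beta^j$ are consecutive, a tile belongs to at most two of these $I_j$.
Let $B$ be the smallest cell with $\beta^j(B)=1$. Both halves of $B$ are
charged, so different $j$ give different $B$. We claim that
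$c_j=c_B(\beta^j)$ lies in a tile of $I_j$ or on the cut of $B$.

For a charged cell $D$ composed of tiles, let $U(D)$ be the union of its tiles
from the first charged one on. Then $U(D)$ contains $c_D(\beta^j)$, and with
any point it contains all points of $D$ whose coordinates are both at least as
large. This is clear for a tile. For larger $D$ it follows by induction. If
$D'$ is not charged, then $U(D)=U(D'')$. Otherwise $U(D)=U(D')\cup D''$, the
first leg of the path lies in $U(D')$, and the other legs lie in $D''$. Taking
$D=B'$, we see that the first leg of the path for $B$ is covered by the tiles
of $I_j$. By central symmetry so is the last leg, and the claim follows.

The cuts in question are unions of sides of tiles, and two different cuts have
no such side in common. Hence boundedly many of them meet $Q(w,s)$. As $T_j$
is covered by the tiles of $I_j$, this proves 2).
\end{proof}

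\subsection{Nonnegative functions vanishing at the marks}
The next lemma contains the main estimate. Its proof uses only properties 1)
and 2). Put $E=\bigcup_jT_j$.

\begin{lemma}\label{l:2}
There is a Borel function $W\ge0$ on $\C$ such that
\begin{equation}\label{e:W}
\Bigl(\int_IW(x+iy)^q\,dy\Bigr)^{1/q}\le Cq
\end{equation}
for all real $x$, all $q\ge1$ and all intervals $I$ of length $2\pi$, and
\begin{equation}\label{e:H}
\sum_{j=1}^NH(c_j)\le C\int_{\Pi^*}W\,d|\Delta H| .
\end{equation}
Here $H$ is any continuous function on $\C$ such that $H\ge0$ on $\Pi^*$, $H=0$
on $E$, and $\Delta H$ is a signed measure with
$\sup_w|\Delta H|(Q(w,s))=O(s)$ as $s\to0$.
\end{lemma}

\begin{proof}
Write $c_j=x_j+iy_j$ and
\[
\rho_j=\dist(c_j,E),\qquad J_j=[y_j-\rho_j,\,y_j+\rho_j],\qquad \ve=1/100 .
\]
Indices with $\rho_j=0$ do not contribute to \eqref{e:H} and are discarded.
By 1), we have $T_j\subset Q(c_j,d_j)$, and hence $\rho_j\le d_j$.

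\smallskip\noindent
\emph{Step 1. There are points $p_j\in E\cap Q(c_j,2\rho_j)$ such that each
square $Q(w,s)$ contains $p_j$ for boundedly many $j$ with $\rho_j\ge s$.}

Let $e_j\in E$ be a point nearest to $c_j$. Among the indices $k$ with
$d_k\le\ve\rho_j$ and $|c_k-e_j|_\infty\le5d_k$, choose $k=k(j)$ with the
largest $d_k$. Take any $p_j\in T_k$ and put $\delta_j=d_k$. If there is no
such $k$, put $p_j=e_j$, $\delta_j=0$. In both cases
$|p_j-e_j|_\infty\le6\delta_j\le\rho_j$.

Split the indices $j$ with $\rho_j\ge s$ and $p_j\in Q(w,s)$ into classes. One
class consists of those with $\delta_j\le\ve s$, and the others are grouped
according to $k(j)$. By 2), there are boundedly many classes. Let $j$ have the
largest $\rho_j$ in its class, and let $i$ be in the same class. Then
$\delta_j\le\ve\rho_i<d_i$ and
\[
|c_i-e_j|_\infty\le2\rho_i+2s+6\delta_j\le5\rho_i\le5d_i .
\]
The definition of $\delta_j$ now forces $d_i>\ve\rho_j$. Since
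$c_i\in Q(e_j,5\rho_j)$, property 2) allows boundedly many such $i$.

\smallskip
We split the indices into those with $\Re p_j\le x_j$ and the rest, and
construct $W$ for each family separately. The two cases are mirror images, so
from now on all indices belong to the first family. By 1), we can fix
$b_k\in T_k$ with $\Re b_k\ge x_k$.

\smallskip\noindent
\emph{Step 2. Construction of $W$.}
We shall compare $H(c_j)$ with the values of $H$ at suitable points of $E$,
inside a vertical strip that reaches to the left no farther than necessary.
Write $k\prec j$ if
\[
d_k\le\ve\rho_j,\qquad |c_k-c_j|_\infty\le5\rho_j,\qquad
x_k\le x_j-\tfrac12\rho_j .
\]
Call $k$ a \emph{child} of $j$ if
\[
d_k\le\ve\rho_j,\qquad |c_k-c_j|_\infty\le4\rho_j,\qquad
x_k\le x_j-\tfrac34\rho_j ,
\]
and there is no $i$ with $k\prec i$ and $d_i\le\ve\rho_j$. The last requirement
and 2) give:
\begin{equation}\label{e:child}
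\text{if $k$ is a child of $j$, boundedly many $i$ satisfy $k\prec i$ and
$\rho_i\le\rho_j$.}
\end{equation}

Let $Y_j(t)$ be the union of the intervals $J_k$ over the children $k$ of $j$
with $x_k-\rho_k/2\ge t$. We attach to $j$ a number $t_j$ and a finite family
$\mathcal P_j$ of pairs $(a,r)$, where $a\in E$ and $0<r\le\rho_j/2$.

Suppose first that $\mes Y_j(t)\ge\rho_j/7$ for some $t\ge x_j-3\rho_j$. Let
$t_j$ be the largest such $t$. From the intervals forming $Y_j(t_j)$ select
disjoint ones of total length at least $\rho_j/21$, and let $\mathcal P_j$
consist of the pairs $(b_k,\rho_k/2)$ for the selected $k$. If there is no such
$t$, let $t_j=x_j-3\rho_j$ and $\mathcal P_j=\{(p_j,\rho_j/2)\}$. In both cases
\begin{equation}\label{e:P}
\mes Y_j(x)<\frac{\rho_j}7\quad(x>t_j),\qquad
\frac{\rho_j}{84}\le\sum_{(a,r)\in\mathcal P_j}r\le3\rho_j ,
\end{equation}
and every $(a,r)\in\mathcal P_j$ satisfies
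\[
x_j-3\rho_j\le t_j\le\Re a-r\le x_j-\tfrac12\rho_j,\qquad
|\Im a-y_j|\le\tfrac92\rho_j .
\]

Fix $(a,r)\in\mathcal P_j$ and consider the rectangle
\[
D=(\Re a-r,\ x_j+\rho_j/2)\times(y_j-5\rho_j,\ y_j+5\rho_j)\subset\Pi^* .
\]
Let $G$ be its Green function, and let $\widetilde H\ge0$ be the harmonic
function in $D$ with boundary values $H$. The growth condition on $|\Delta H|$
makes its Green potential continuous and zero on $\partial D$, so
\[
H(z)=\widetilde H(z)-\frac1{2\pi}\int_DG(z,w)\,d\Delta H(w),\quad z\in D .
\]
The point $a'=a-r+\rho_j/2$, the point $c_j$, and the segment between them are
at distance at least $\rho_j/2$ from $\partial D$. Harnack's inequality gives
$\widetilde H(c_j)\le C\widetilde H(a')$ and
$\widetilde H(a)\ge(r/\rho_j)\widetilde H(a')$. Since $H(a)=0$, it follows that
\begin{equation}\label{e:har}
\frac r{\rho_j}H(c_j)\le C\int_D
\Bigl(G(a,w)+\frac r{\rho_j}G(c_j,w)\Bigr)\,d|\Delta H|(w).
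\end{equation}
Comparison with the half-plane $\Re w>\Re a-r$ yields, for $w=x+iy\in D$,
\[
G(a,w)\le\log\frac{|w-a+2r|}{|w-a|}\le
\Gamma_{a,r}(w):=\int_{|x-\Re a|}^{|x-\Re a|+2r}\frac{t\,dt}{t^2+(y-\Im a)^2}.
\]
In the same way $G(c_j,w)\le\Gamma_{c_j,3\rho_j}(w)$. Let $\mathcal P_j'$ be
$\mathcal P_j$ with the pair $(c_j,3\rho_j)$ added. Call $j$ \emph{active} at
$x$ if $t_j<x<x_j+\rho_j/2$, and put
\[
W(x+iy)=\sum_{j\text{ active at }x}\ \sum_{(a,r)\in\mathcal P_j'}
\Gamma_{a,r}(x+iy).
\]
Summing \eqref{e:har} over $\mathcal P_j$, using \eqref{e:P}, and then summing
over $j$, we obtain \eqref{e:H}. It remains to prove \eqref{e:W}. Fix $x$, and
note that $|x-x_j|\le3\rho_j$ for active $j$.

\smallskip\noindent
\emph{Step 3. For every interval $I$,}
\begin{equation}\label{e:pack}
\sum_{j\text{ active},\ J_j\subset I}\rho_j\le C\mes I .
\end{equation}
It suffices to find, for active $j$, sets $F_j\subset J_j$ with
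$\mes F_j\ge\rho_j$ such that each $y$ lies in boundedly many of them.

If $x\ge x_j-0.9\rho_j$, take $F_j=[y_j-\rho_j/2,\,y_j+\rho_j/2]$. For
$y\in F_j$ the number $\delta=\dist(x+iy,E)$ lies between $\rho_j/10$ and
$2\rho_j$. Thus $d_j\ge\delta/2$ and $c_j\in Q(x+iy,10\delta)$, and 2) bounds
the overlap.

Let $\mathcal C$ be the set of the other active indices. For $j\in\mathcal C$
put
\[
F_j=J_j\setminus\bigcup\{J_k:k\in\mathcal C,\ d_k\le\ve\rho_j\}.
\]
Let $j,k\in\mathcal C$, $y\in F_j\cap F_k$ and $\rho_k\le\rho_j$. Then
$d_k>\ve\rho_j$ and $c_k\in Q(x+iy,3\rho_j)$, so 2) again bounds the overlap.

To estimate $\mes F_j$, let $k\in\mathcal C$, $d_k\le\ve\rho_j$, and suppose
that $J_k$ meets $J_j$. Take a chain $k=k_0\prec k_1\prec\dots\prec k_l=i$,
$l\ge0$, of indices with $d_{k_\nu}\le\ve\rho_j$, that cannot be prolonged. It
exists because $\rho$ grows at least $100$ times at each step. For the same
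reason $|c_k-c_i|_\infty\le6\rho_i$ and $\rho_k\le\rho_i\le\ve\rho_j$.
Furthermore,
\begin{gather*}
x_i-\rho_i/2\ge x_k-\rho_k/2>x\ge x_j-3\rho_j,\\
x_i\le x+3\rho_k+6\rho_i<x_j-\tfrac34\rho_j,\qquad |y_i-y_j|\le2\rho_j .
\end{gather*}
Hence $i$ is a child of $j$ and $J_i\subset Y_j(x)$. The interval $J_k$ lies in
the concentric sevenfold dilation of $J_i$, and therefore in that of a
component of $Y_j(x)$. By \eqref{e:P},
$\mes(J_j\setminus F_j)\le7\mes Y_j(x)<\rho_j$. This proves \eqref{e:pack}.

\smallskip\noindent
\emph{Step 4. For every square $Q=Q(x+iy,s)$,}
\begin{equation}\label{e:carl}
\sum_{j\text{ active}}\ \sum_{(a,r)\in\mathcal P_j',\ a\in Q}\min(r,s)\le Cs .
\end{equation}
An index with $\rho_j\le100s$ contributes at most $6\rho_j$, and it contributes
only if $J_j\subset[y-600s,y+600s]$. These indices are covered by
\eqref{e:pack}. For $\rho_j>100s$ we distinguish three kinds of pairs.

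(a) Pairs of the form $(c_j,3\rho_j)$ or $(p_j,\rho_j/2)$. There are boundedly
many of them in \eqref{e:carl}, by 2) and Step 1.

(b) Pairs $(b_k,\rho_k/2)$ with $d_k>s$. By 2), boundedly many $k$ occur. Each
$k$ is a child of boundedly many $j$, as we see by applying \eqref{e:child} to
the one with the largest $\rho_j$.

(c) Pairs $(b_k,\rho_k/2)$ with $d_k\le s$. Here $c_k\in Q(x+iy,2s)$. For fixed
$j$ the intervals $J_k$ are disjoint and lie in $[y-3s,y+3s]$, so $j$
contributes at most $2s$. Among the contributing indices let $j$ have the
largest $\rho_j$, and let $i$ be any other. Let $k$ and $k'$ be children of $j$
and $i$, respectively, that give pairs of this kind. Then
$|c_k-c_{k'}|_\infty\le4s<\rho_i/25$ and $d_k\le s<\ve\rho_i$, whence
$k\prec i$. By \eqref{e:child}, boundedly many indices contribute. This proves
\eqref{e:carl}.

\smallskip
By the definition of $W$,
\[
W(x+iy)=\int\frac{t}{t^2+(y-\eta)^2}\,d\sigma(\eta,t),
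\]
where $\sigma$ is the sum, over the pairs of all active indices, of the length
measures on the segments $\{\eta=\Im a,\ 0\le t-|x-\Re a|\le2r\}$ in the upper
half-plane. Inequality \eqref{e:carl} gives
$\sigma([y-s,y+s]\times(0,s])\le Cs$, that is, $\sigma$ is a Carleson measure.
Its total mass is at most $C$, by \eqref{e:P} and \eqref{e:pack}. The Poisson
balayage of a finite Carleson measure belongs to $\mathrm{BMO}$, with norm at
most an absolute multiple of the Carleson constant
\cite[Ch.~VI, Theorem~1.6]{Gar}. So both the $L^1$ norm and the $\mathrm{BMO}$
norm of $y\mapsto W(x+iy)$ are at most $C$. The John--Nirenberg inequality
\cite[Ch.~VI, Theorem~2.1]{Gar} now yields \eqref{e:W}.
\end{proof}

\subsection{Approximation of a measure in an annulus}
We use the norm $[v]_r=\sup_{q\ge1}\|v\|_{q,r}/q$. Since
$|\sin\theta|\le|1-\tau e^{i\theta}|\le2$ for $0\le\tau\le1$, we have
\begin{equation}\label{e:ker}
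\bigl[\,\log|1-z/\zeta|-\log^+|z/\zeta|\,\bigr]_r\le C,\quad r>0,\ \zeta\ne0 .
\end{equation}
Write $U_\mu(z)=\int\log|1-z/\zeta|\,d\mu(\zeta)$.

\begin{lemma}\label{l:3}
Let $\mu$ be a positive measure of mass $N\in\N$ on $\{1\le|\zeta|\le e\}$.
There is a polynomial $p$ of degree $N$, with $p(0)=1$ and all zeros in
$\{e^{-2}\le|z|\le e^5\}$, such that $[U_\mu-\log|p|]_r\le C$ for all $r>0$.
\end{lemma}

\begin{proof}
For $c=(c_1,\dots,c_N)\in\Pi^N$ put
$v_c(z)=\sum_j\log|1-ze^{-c_j}|-U_\mu(z)$. Suppose that $\sup_r[v_c]_r>A$ for
every $c$. We have to show that $A\le C$.

Given $c$, choose $r$ and $q$ with $\|v_c\|_{q,r}>Aq$. There is a bounded real
$2\pi$-periodic function $\gamma$, of norm at most $1/q$ in
$L^{q'}(d\theta/2\pi)$, $1/q+1/q'=1$, such that
$\frac1{2\pi}\int_0^{2\pi}\gamma(\theta)v_c(re^{i\theta})\,d\theta>A$. The
function
\[
h(w)=\frac1{2\pi}\int_0^{2\pi}\gamma(\theta)
\bigl(\log|1-re^{i\theta-w}|-\log^+r\bigr)\,d\theta
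\]
is continuous, has period $2\pi i$, and satisfies
\begin{equation}\label{e:sep}
\sum_jh(c_j)-\int h(\log\zeta)\,d\mu(\zeta)>A .
\end{equation}
Its Laplacian is the measure $\gamma(y)\,dy$ on the line $\Re w=\log r$. By
H\"older's inequality and \eqref{e:ker}, there is an absolute constant $C_1$
such that
\begin{equation}\label{e:h}
\max_{\Pi^*}|h|\le C_1,\qquad \int_{\Pi^*}W\,d|\Delta h|\le C_1
\end{equation}
for every $W\ge0$ satisfying \eqref{e:W}.

With $h$ fixed, \eqref{e:sep} persists in a neighborhood of $c$. A partition of
unity on the compact set $\Pi^N$ therefore gives functions $h_c$, $c\in\Pi^N$,
satisfying \eqref{e:sep} and \eqref{e:h}. They are convex combinations of
finitely many functions $h$, with coefficients continuous in $c$. In
particular, they are equicontinuous. Take the number $\kappa$ in 2.1 so large
that every $h_c$ oscillates by at most $1/N$ on every leaf.

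Fix a smooth function $\Theta\ge0$ of $\Re w$ that vanishes for
$0\le\Re w\le1$ and equals $2C_1+1$ for $\Re w\notin[-1,2]$. By \eqref{e:h} and
periodicity, $h_c+\Theta$ has the same minimum on $\Pi$ as on $\Pi^*$.

Place the marks at the centers of the leaves. Lemma~\ref{l:1} gives a
continuous map $\beta\mapsto c(\beta)\in\Pi^N$ on the simplex $\Sigma$ of
weights with sum $N$. Let $\Psi(\beta)$ be the set of those $\beta'\in\Sigma$
that charge only leaves containing a minimum point of $h_{c(\beta)}+\Theta$ on
$\Pi$. This is a nonempty face of $\Sigma$. The graph of $\Psi$ is closed,
because the leaves are compact and $h_{c(\beta)}$ depends continuously on
$\beta$ in the uniform norm on $\Pi$. By Kakutani's theorem \cite{Kak}, there
is $\beta\in\Psi(\beta)$.

Put $c=c(\beta)$, $m_0=\min_\Pi(h_c+\Theta)$ and $H=h_c+\Theta-m_0$. Move the
mark of every charged leaf to a zero of $H$ in that leaf. Let $c_j'$ be the
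points given by Lemma~\ref{l:1} for the same $\beta$ and the new marks. Each
$c_j'$ is within half the side of a leaf from $c_j$, so that
$|h_c(c_j)-h_c(c_j')|\le2/N$. Since $\Theta(\log\zeta)=0$ on the support of
$\mu$, we have $\int h_c(\log\zeta)\,d\mu\ge Nm_0$. Now \eqref{e:sep},
Lemma~\ref{l:2} and \eqref{e:h} give
\[
A<2+\sum_j\bigl(h_c(c_j')-m_0\bigr)\le2+\sum_jH(c_j')
\le2+C\int_{\Pi^*}W\,d\bigl(|\Delta h_c|+|\Delta\Theta|\bigr)\le C .\qedhere
\]
\end{proof}

\subsection{Construction of the entire function}
In this subsection derivatives are right derivatives. For $t\ge0$ let
$\varphi(t)=\int_0^tn(e^\tau)\,d\tau$ and $F(t)=\varphi(t)+\omega(e^t)$. Let
$P$ be the upper envelope of all lines with nonnegative integer slopes that lie
below $F$ on $[0,\infty)$. It is convex and piecewise linear, since only
finitely many slopes matter on a bounded interval. Condition \eqref{e:adm} says
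that $P(t)\ge\varphi(t)-\omega(e^t)$. We claim that $g=\varphi-P$ satisfies
\begin{equation}\label{e:g}
|g(t)|\le\omega(e^t),\qquad |g'(t)|\le2,\qquad t\ge0 .
\end{equation}
Only the second inequality needs proof. Let $P'(t)=k$. If $\varphi'(t)>k+2$,
then $F$ has slope at least $k+1$ on $[t,\infty)$. The line of slope $k+1$
through $(t,P(t))$ then lies below $F$, but exceeds $P$ just to the right of
$t$, which is impossible. If $\varphi'(t)<k-2$, then $F$ has slope at most
$k-1$ on $[0,t']$ for $t'$ slightly greater than $t$. The line of slope $k-1$
through $(t',P(t'))$ gives the same contradiction.

Replace $u$ in $|z|<1$ by the Poisson integral of its boundary values. This
changes neither $u$ on $|z|\ge1$ nor $n(r)$ for $r\ge1$. Put $g(t)=g(0)$ for
$t<0$. Then $g''=\tilde\mu-\nu$, where $\tilde\mu$ is the image of $\mu_u$
under $\zeta\mapsto\log|\zeta|$ and $\nu$ is the integer-valued measure on
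$[0,\infty)$ with $\nu([0,t])=P'(t)$. For $j=0,1,\dots$ let $\mu_j$ be the
restriction of $\mu_u$ to $\{e^j\le|\zeta|<e^{j+1}\}$, and put
\[
N_j=\nu([j,j+1)),\qquad
g_j(t)=\int_{[j,j+1)}(t-\xi)^+\,d(\tilde\mu-\nu)(\xi).
\]
Then $g=g(0)+\sum_jg_j$. By \eqref{e:g}, $|g_j'|\le4$ and
$|\mu_j(\C)-N_j|\le4$.

We shall find polynomials $f_j$ of degree $N_j$, with $f_j(0)=1$ and with zeros
in $\{|\log|z|-j|\le C\}$, such that the functions
\[
V_j(z)=U_{\mu_j}(z)-\log|f_j(z)|-g_j(\log|z|)
\]
satisfy $\sup_r[V_j]_r\le C$ and $V_j(\infty)=0$. By scaling, it is enough to
treat $j=0$.

If $N_0=0$, take $f_0=1$. Then $\mu_0(\C)\le4$ and
$g_0(\log|z|)=\int\log^+|z/\zeta|\,d\mu_0$, so \eqref{e:ker} applies. If
$N_0\ge1$, choose a positive measure $\mu$ of mass $N_0$ on the same annulus
with $|\mu_0-\mu|(\C)\le4$. Let $f_0$ be the polynomial of Lemma~\ref{l:3} for
$\mu$. The function
\[
\int(t-\log|\zeta|)^+\,d(\mu_0-\mu)(\zeta)-g_0(t)
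\]
vanishes for $t\le0$, is constant for $t\ge1$, and has slope at most $8$ in
modulus. Together with \eqref{e:ker} and Lemma~\ref{l:3}, this gives
$[V_0]_r\le C$ for all $r$. The limit $b=V_0(\infty)$ exists, and so $|b|\le C$.
Replace one zero $a$ of $f_0$ by $ae^{-b}$, keeping $f_0(0)=1$. This makes
$V_0(\infty)=0$ and, by \eqref{e:ker}, changes $[V_0]_r$ by at most $C$.

Outside an annulus $|\log|z|-j|\le C$, the function $V_j$ is harmonic and
vanishes at $0$ and at $\infty$. The Poisson formula therefore improves the
bound to
\[
[V_j]_r\le Ce^{-|\log r-j|},\quad r>0 .
\]
Hence $V=\sum_jV_j$ satisfies $[V]_r\le C$ for all $r$. In any fixed disk, all
but finitely many $V_j$ are harmonic, and their series converges uniformly.
Thus in this disk $u-V-g(\log|z|)$ equals $\log|f_0f_1\cdots f_l|$ plus a
harmonic function, for large $l$ and outside a polar set. By the Weierstrass
theorem there is an entire function $f$ such that
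\[
u(z)-\log|f(z)|=g(\log|z|)+V(z)
\]
outside a polar set, hence almost everywhere on every circle. Now
\eqref{e:main} follows from \eqref{e:g}. Chebyshev's inequality for $|V|^q$,
with $q$ a small multiple of $\lambda$, gives \eqref{e:tail}.
Theorem~\ref{t:1} is proved.

\section{Proofs of Theorems \ref{t:2}, \ref{t:3} and the corollaries}
\subsection{Proof of Theorem \ref{t:2}}
Clearly $|\Lambda_u(r)-\Lambda_u(s)|\le\frac12|\log(r/s)|$. Let $k$ be an
integer nearest to $n(r)$. For $x>r$ the difference $k-n(x)$ is positive only
if $k-\frac12\le n(x)<k$, and then it equals $\dist(n(x),\Z)$. So the integral
in \eqref{e:adm} is at most $\Lambda_u(s)$ when $s>r$. In the same way it is at
most $\Lambda_u(r)$ when $s<r$. Thus $\Lambda_u$ is admissible, and
Theorem~\ref{t:1} gives the first assertion.

Inequality \eqref{e:low} follows from its local form: \emph{if $k\in\Z$,
$k\le n(e^t)<k+1$ for $a<t<b$, and $M=\max_{a\le t\le b}M(e^t,f)$, then}
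\begin{equation}\label{e:loc}
\int_a^b\dist(n(e^t),\Z)\,dt\le4M+\log(M+2)+4 .
\end{equation}
Let $v(t)$ be the mean value of $u-\log|f|$ on $|z|=e^t$, and let $n_f$ be the
counting function of the zeros of $f$. By Jensen's formula,
$v'(t)=n(e^t)-n_f(e^t)$ almost everywhere. Since $n_f$ is nondecreasing and
integer-valued, $(a,b)$ splits into two intervals, possibly empty, on which
$n_f\le k$ and $n_f\ge k+1$, respectively. On each of them $v$ is monotone and
$|v'|\ge\dist(n,\Z)$.

Put $l=\frac12\log(M+2)$. The inequality
\[
M(e^t,f)\ge\int_{t-l}^t|v(\tau)|\,2e^{2(\tau-t)}\,d\tau
\]
shows that every subinterval of $[a,b]$ of length $l$ contains a point where
$|v|\le M/(1-e^{-2l})\le M+1$. If one of our two intervals is longer than $2l$,
choose such a point within $l$ of each of its ends. Since
$\dist(n,\Z)\le\frac12$, the integral of $\dist(n,\Z)$ over that interval is at
most $2(M+1)+l$. For a shorter interval this bound is trivial. Adding the two
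bounds gives \eqref{e:loc}.

\subsection{Proof of Theorem \ref{t:3}}
Put $L(t)=\log\psi(e^t)$. By the uniform convergence theorem for slowly varying
functions \cite[Theorem~1.2.1]{BGT}, for every $\ve\in(0,1/10)$
\begin{equation}\label{e:slow}
|L(t)-L(t')|\le\ve(1+|t-t'|)\quad\text{for all large }t,t'.
\end{equation}
For $k\in\Z$ let $t_k=\min\{t\ge0:n(e^t)\ge k\}$ and $l_k=t_{k+1}-t_k$. Then
$t_k\to\infty$, and $l_k\le L(t_k)$ for large $k$ by hypothesis. Define
\[
\omega(e^t)=\sup_{k\ge0}\bigl(l_k/8-\delta_k(t)\bigr)^+,\qquad
\delta_k(t)=\dist\bigl(t,[t_{k-1},t_{k+2}]\bigr).
\]
For large $k$, \eqref{e:slow} gives $t_{k+2}-t_{k-1}\le4L(t_k)+1$. If $t$ is
also large, then $L(t_k)\le L(t)+\ve(2+\delta_k(t)+4L(t_k))$, and therefore
\[
\frac{l_k}8-\delta_k(t)\le\frac{L(t)+2\ve}{8(1-4\ve)} .
\]
The finitely many remaining $k$ contribute nothing for large $t$. Hence
$\omega$ is finite and satisfies \eqref{e:18}. It satisfies the Lipschitz
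condition by construction.

To check \eqref{e:adm}, let $r=e^\tau$ with $t_k\le\tau<t_{k+1}$, and put
$\vartheta=n(r)-k\in[0,1)$. Then
\begin{align*}
A&:=\int_{t_k}^\tau(n(e^t)-k)\,dt\le\vartheta(\tau-t_k),\\
B&:=\int_\tau^{t_{k+1}}(k+1-n(e^t))\,dt\le(1-\vartheta)(t_{k+1}-\tau),
\end{align*}
so that
$\min(A,B)\le(1-\vartheta)A+\vartheta B\le\vartheta(1-\vartheta)l_k\le l_k/4$.

Suppose $A\le l_k/4$, and use the integer $k$ in \eqref{e:adm} with $s=e^t$.
The integral is nonpositive for $t\ge\tau$. For $t<\tau$ it is at most
$A-\delta_k(t)$, because $n<k$ to the left of $t_k$ and $n<k-1$ to the left of
$t_{k-1}$. If instead $B\le l_k/4$, use $k+1$. The integral is then nonpositive
for $t\le\tau$ and at most $B-\delta_k(t)$ for $t>\tau$. Since
$\omega(r)+\omega(s)\ge l_k/4-\delta_k(t)$, the function $\omega$ is
admissible. The first assertion follows from Theorem~\ref{t:1}.

Now let $\psi\to\infty$. Take $r_1$ large and put
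$r_{k+1}=\inf_{R\ge r_k}R\psi(R)$. By \eqref{e:slow},
$\log(r_{k+1}/r_k)=\log\psi(r_k)+o(1)$, and $\log\psi(R)\sim\log\psi(r_k)$
uniformly for $r_k\le R\le r_{k+1}$. Consider
\[
u(z)=\frac12\log|z|+2\sum_{k=1}^\infty\log\Bigl|1-\frac z{r_k}\Bigr| .
\]
For $r_k\le R<r_{k+1}$ we have $R<r_{k+1}\le R\psi(R)$, so \eqref{e:mass}
holds. Here $\dist(n(r),\Z)\equiv\frac12$, and \eqref{e:loc} gives, for every
entire $f$,
\[
\max_{r_k\le R\le r_{k+1}}M(R,f)\ge\bigl(\tfrac18-o(1)\bigr)\log\psi(r_k),
\quad k\to\infty .
\]
Theorem~\ref{t:3} is proved.

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{c:1}]
Suppose that $n(r)\to\infty$. Then, for every $R$, the integrals in the
definition of $\Lambda_u(r)$ with $k\le n(R)$ are bounded in $r$, and the others
are at most $\frac12\log^+(r/R)$. Thus $\frac12\log r-\Lambda_u(r)\to\infty$.
The same is clearly true if $n(r)$ has a finite limit outside $\Z+\frac12$. In
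these cases Theorem~\ref{t:2} suffices.

In the remaining case $n(r)\uparrow k+\frac12$ for an integer $k\ge0$. Given
$A'>0$, the function $\int_1^r(n(x)-k)\,dx/x-A'$ is bounded below and does not
exceed $\frac12\log r-A'$. Its modulus is therefore at most
$\omega(r)=\max(\frac12\log r-A',B)$ for a suitable constant $B$. Then
\eqref{e:adm} holds with this $k$ for all $r$, and we apply Theorem~\ref{t:1}
with $A'=A+C$. The statement about Theorem~\ref{t:A} follows by integration in
$r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:2}]
Let $1/2<R<1$. In $|z|<R$ the function $u$ is the sum of a harmonic function
and the logarithmic potential $u_R$ of the restriction of $\mu_u$ to this disk.
Apply Theorem~\ref{t:2} to $u_R(z/2)$. We obtain a function $f_R$, analytic in
$|z|<R$, with $\|u-\log|f_R|\|_{q,r}\le Cq$ for $1/2\le r<R$. On each such
circle the mean of $\log^+|f_R|$ is bounded independently of $R$. Hence $f_R$
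converges locally uniformly to some $f$ along a sequence $R\to1$. Fatou's lemma
gives the required estimate for $f$, and in particular $f\not\equiv0$.
\end{proof}

\end{document}
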